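\documentclass[final,3p,times]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\biboptions{sort&compress}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\id}{\operatorname{id}}
\newcommand{\da}{\mathord{\downarrow}}
\newcommand{\ua}{\mathord{\uparrow}}
\newcommand{\Ua}{\mathord{\Uparrow}}
\newcommand{\LCSob}{\mathbf{LCSob}}
\newcommand{\CS}{\mathbf{CS}}
\newcommand{\LS}{\mathbf{LS}}
\newcommand{\MS}{\mathbf{MS}}
\newcommand{\EI}{\mathbf{E}}
\newcommand{\Disc}{\mathsf{Disk}}

\journal{Preprint}

\begin{document}

\begin{frontmatter}

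\title{Cartesian closed categories of locally compact dcpos need not consist of domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that compact topological semilattices and Scott-continuous maps form a cartesian closed category. So do the pointed dcpos whose principal ideals are compact topological semilattices. The latter category properly contains the $L$-domains, and it is a maximal cartesian closed full subcategory of the category of pointed locally compact sober dcpos. Thus cartesian closedness does not force continuity, even for stably compact lattices with second countable Scott topology, and Jung's classification does not extend to locally compact dcpos. We also determine the largest cartesian closed category of second countable bounded complete dcpos. Finally, we construct a cartesian closed category which contains all compact semilattices, and whose countably based FS-domains are exactly the countably based RB-domains.
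\end{abstract}

\end{frontmatter}

\section{Introduction}

A category of dcpos can interpret higher types only if it is closed under function spaces, and finding all such categories is a basic problem of domain theory. Smyth \cite{Smyth} solved it for countably based algebraic domains. Jung \cite{Jung89,Jung90} solved it for continuous domains: in the pointed case, every cartesian closed full subcategory consists of $L$-domains or consists of FS-domains, and in the countably based case it consists of FS-domains. The two main questions left by this classification have recently been answered. Chen, Kou and Lyu \cite{CKL} proved that Lawson's closed-disk domain $\Disc$ is an FS-domain but not an RB-domain; another example is due to Abbadini \cite{Abbadini}. The Jung--Tix problem on probabilistic powerdomains was solved in \cite{CKL2}, and Xi, Shen and Zhao \cite{XSZ} showed that these powerdomains preserve pointed FS-domains.

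All these results assume continuity. It is natural to ask whether continuity is in fact a consequence of cartesian closedness, once the Scott topologies are reasonable, for example locally compact or second countable. The known evidence pointed that way. Jia, Jung, Kou, Li and Zhao \cite{JJKLZ} proved that every cartesian closed full subcategory of quasicontinuous domains consists of continuous domains. Jia, Jung and Li \cite{JJL} then treated the larger category $\LCSob$ of pointed locally compact sober dcpos. They showed that the objects of a cartesian closed full subcategory of $\LCSob$ are meet-continuous, and that they are either all stably compact or all $L$-dcpos. To our knowledge, no such subcategory containing a non-continuous dcpo was known.

We show that such subcategories exist, and we settle the $L$-dcpo half of this dichotomy. A \emph{compact semilattice} is a nonempty compact Hausdorff space with a continuous semilattice operation. Every continuous lattice is one, but Lawson \cite{Lawson} found compact semilattices which are not continuous dcpos. Our results are the following.
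\begin{enumerate}
\item Compact semilattices form a cartesian closed category $\CS$. The metrizable ones form the largest cartesian closed category of bounded complete dcpos with second countable Scott topology (Theorem~\ref{thm:largest}).
\item The pointed dcpos whose principal ideals are compact semilattices form a cartesian closed category $\LS$, which is maximal in $\LCSob$. Every cartesian closed full subcategory of $\LCSob$ is contained in $\LS$ or consists of stably compact dcpos (Theorems~\ref{thm:LS} and~\ref{thm:maximal}).
\item There is a cartesian closed category $\EI$ of stably compact dcpos which contains all compact semilattices and all RB-domains. A countably based FS-domain belongs to $\EI$ if and only if it is an RB-domain (Theorems~\ref{thm:E} and~\ref{thm:RB}).
\end{enumerate}
By the third result, the gap between FS and RB found in \cite{CKL} is exactly what keeps some FS-domains out of $\EI$. We do not classify the cartesian closed categories of stably compact dcpos. In particular, we do not decide whether the FS-domains are still maximal in $\LCSob$.

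In a continuous domain, a small neighbourhood of a point has a single lower bound close to that point. The usual proofs of cartesian closedness use such bounds to build step functions. Our observation is that lower bounds for \emph{pairs} of nearby points already make the function space compact. For a monotone function $f$ and a common lower bound $z$ of $x_1$ and $x_2$, the value $f(z)$ lies below both $f(x_1)$ and $f(x_2)$. As a result, the values that an ultrafilter of functions takes near a point accumulate on a filtered set. The least element of that set is the value of the limit function. This limit is an order-theoretic version of the $\Gamma$-limit of the calculus of variations, and no step functions are needed.

Section~\ref{sec:prelim} fixes the terminology and states the results that we quote. Section~\ref{sec:order} describes compact semilattices as dcpos. The compactness theorem for function spaces is proved in Section~\ref{sec:CS}, and the maximal category is constructed in Section~\ref{sec:LS}. Section~\ref{sec:RB} deals with RB-domains.

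\section{Preliminaries}\label{sec:prelim}

We collect what is needed about dcpos and compact ordered spaces. General references are \cite{AJ,Gierz,GL}.

\subsection{Domain-theoretic definitions and cartesian closed subcategories}

Topological adjectives applied to a dcpo refer to its Scott topology. We write $[D\to E]$ for the dcpo of Scott-continuous maps in the pointwise order, and $\Ua x=\{y:x\ll y\}$. A \emph{domain} is a continuous dcpo. A space is \emph{core-compact} if its open sets form a continuous lattice. It is \emph{stably compact} if it is compact, locally compact and sober, and the intersection of any two compact saturated sets is compact.

A dcpo is \emph{meet-continuous} if, whenever $A$ is directed, $x\le\sup A$ and $U$ is a Scott-open neighbourhood of $x$, some element of $U$ lies below both $x$ and a member of $A$. When binary meets exist, this is equivalent to Scott continuity of the meet operation. Domains are meet-continuous. A pointed dcpo is \emph{bounded complete} if every nonempty subset has an infimum, and it is an \emph{$L$-dcpo} if every principal ideal is a complete lattice. A continuous $L$-dcpo is an \emph{$L$-domain}.

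A Scott-continuous map $\delta:D\to D$ is \emph{finitely separated} by a finite set $M$ if for each $x$ some $m\in M$ satisfies $\delta(x)\le m\le x$. In that case $\delta(x)\ll x$ for all $x$, and $\delta\circ\delta\ll\id_D$ in $[D\to D]$. A \emph{deflation} is a Scott-continuous map below $\id_D$ with finite image. A pointed dcpo is an \emph{FS-domain}, respectively an \emph{RB-domain}, if $\id_D$ is a directed supremum of finitely separated maps, respectively of deflations. An FS-domain $D$ is a stably compact domain, and $[D\to D]$ is again an FS-domain. A domain is stably compact if and only if its Lawson topology is compact.

All categories below are full subcategories of the category of pointed dcpos and Scott-continuous maps, and are taken to be closed under isomorphism. Such a category is cartesian closed if and only if it contains the one-point dcpo and is closed under $D\times E$ and $[D\to E]$; see \cite{Smyth,Jung89}.

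\begin{proposition}[{\cite[Section II-4]{Gierz}}]\label{prop:product}
If $D$ is a core-compact dcpo and $E$ is any dcpo, then the Scott topology of $D\times E$ is the product of the Scott topologies. A core-compact complete lattice is locally compact and sober.
\end{proposition}

\begin{proposition}[Jia, Jung and Li \cite{JJL}]\label{prop:JJL}
\leavevmode
\begin{enumerate}
\item If $[D\to D]$ is core-compact, then the dcpo $D$ is meet-continuous.
\item A cartesian closed full subcategory of $\LCSob$ consists of stably compact dcpos or consists of $L$-dcpos.
\end{enumerate}
\end{proposition}

\subsection{Conventions on compact ordered spaces}

A \emph{compact pospace} is a compact Hausdorff space with a partial order whose graph is closed. In a compact pospace, the words ``open'' and ``closed'' refer to the Hausdorff topology. The open upper sets form the \emph{upper topology}.

\begin{proposition}[{\cite[Sections VI-1 and VI-6]{Gierz}, \cite[Chapter 9]{GL}}]\label{prop:pospace}
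Let $X$ and $Y$ be compact pospaces.
\begin{enumerate}
\item Directed sets converge to their suprema, and filtered sets converge to their infima. Hence $X$ is a dcpo, open upper sets are Scott open, and a nonempty closed filtered set has a least element.
\item If $A$ is closed, so are $\ua A$ and $\da A$. If a closed upper set $K$ lies in an open upper set $U$, then $K\subseteq V\subseteq L\subseteq U$ for an open upper set $V$ and a closed upper set $L$.
\item The upper topology is stably compact, and its compact saturated sets are the closed upper sets. The open upper sets and the open lower sets form a subbase of $X$. The space $X$ is metrizable if and only if its upper topology is second countable.
\item Every stably compact topology is the upper topology of a unique compact pospace, given by the patch topology and the specialization order.
\item An open upper set of $X\times Y$ is a union of products of open upper sets. The same holds for open lower sets.
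\end{enumerate}
\end{proposition}

By (2) and compactness, covers can be shrunk. If a closed upper set is covered by open upper sets $U_1,\dots,U_n$, then it is covered by closed upper sets $L_i\subseteq U_i$.

\section{Order properties of compact semilattices}\label{sec:order}

We begin with the property of pairs of nearby points that replaces continuity.

\begin{definition}
For open upper sets $V,U$ of a compact pospace $X$, write $V\prec U$ if any two points of $V$ have a common lower bound in $U$. We call $X$ \emph{locally filtered} if, for every open upper set $U$ and every $x\in U$, there is an open upper set $V\prec U$ containing $x$.
\end{definition}

\begin{proposition}\label{prop:LF}
A locally filtered compact pospace is a meet-continuous dcpo, and its upper topology is the Scott topology. Conversely, a meet-continuous stably compact dcpo is locally filtered in its patch topology.
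\end{proposition}

\begin{proof}
Let $X$ be locally filtered, let $A$ be Scott closed, and let $x$ lie in the closure of $A$. We show that $x\in A$.

Call a sequence $(K_n)_{n\ge0}$ of closed upper sets a \emph{tower} if each $K_n$ contains an open upper set $V_n\ni x$, and any two points of $K_{n+1}$ have a common lower bound in $K_n$. A tower is decreasing. Given any open upper sets $U_n\ni x$, local filteredness and Proposition~\ref{prop:pospace}(2) produce, by induction, a tower with $K_n\subseteq U_n$ for all $n$.

Fix a tower. For $y,y'\in\bigcap_nK_n$, the closed sets $\da y\cap\da y'\cap K_n$ are nonempty and decreasing, so they have a common point. Thus $\bigcap_nK_n$ is filtered and has a least element $m\le x$. Choose $a_n\in A\cap K_n$, and consider the conditions
\[
        b_n\in K_n,\qquad b_n\le a_{n+1},\qquad b_n\le b_{n+1}
\]
on a sequence $(b_n)\in X^{\N}$. They define closed sets. The conditions with $n\le k$ can be satisfied: put $b_k=b_{k+1}=a_{k+1}$, and for $n=k-1,\dots,0$ let $b_n\in K_n$ be a common lower bound of $b_{n+1}$ and $a_{n+1}$. By compactness, some sequence satisfies all of them. Its supremum lies in $A$ and in every $K_n$. Hence $m\in A$.

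Any two towers termwise contain a third, so the elements $m$ obtained from all towers form a directed set. Every open upper set containing $x$ contains one of them. Their supremum is therefore $x$, and $x\in A$. So the upper topology is the Scott topology.

For meet-continuity, let $B$ be directed, $x\le\sup B$ and $x\in U$. Take $V\prec U$ containing $x$. Some $b\in B$ lies in $V$, and then $x$ and $b$ have a common lower bound in $U$.

Conversely, let $D$ be meet-continuous and stably compact, and let $U$ be Scott open. Applying meet-continuity once in each coordinate shows that
\[
        \{(y,z):\da y\cap\da z\cap U\ne\emptyset\}
\]
is Scott open in $D\times D$. For $x\in U$ it contains $(x,x)$. By Proposition~\ref{prop:product}, it contains $V\times V$ for some Scott-open $V\ni x$.
\end{proof}

Let $\MS$ be the category of pointed meet-continuous stably compact dcpos. By Proposition~\ref{prop:LF}, its objects are the pointed locally filtered compact pospaces. It is closed under finite products by Proposition~\ref{prop:pospace}(5).

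A compact semilattice is ordered by putting $x\le y$ if $x\wedge y=x$. The next proposition shows that its topology is determined by this order, so that being a compact semilattice is a property of a dcpo. The statement is essentially known; compare \cite[Chapter VII]{Gierz}.

\begin{proposition}\label{prop:CS}
Compact semilattices are locally filtered compact pospaces. A dcpo underlies a compact semilattice if and only if it is bounded complete, meet-continuous and core-compact.
\end{proposition}

\begin{proof}
The order of a compact semilattice $S$ is closed. The finite meets of a nonempty subset form a filtered set, so $S$ is bounded complete. If $x$ lies in an open upper set $U$, then $\wedge^{-1}(U)$ is an open upper set containing $(x,x)$. It therefore contains $V\times V$ for an open upper set $V\ni x$, and $V\prec U$. By Proposition~\ref{prop:LF}, $S$ is meet-continuous and stably compact.

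Conversely, let $D$ have the three properties. Adjoin a new top element. The result is a meet-continuous core-compact complete lattice $L$, in which $D$ is Scott closed. By Proposition~\ref{prop:product}, $L$ is locally compact and sober, and joins and meets are jointly continuous for the Scott topology. If $Q$ and $Q'$ are compact saturated, then
\[
        Q\cap Q'=\ua\{q\vee q':q\in Q,\ q'\in Q'\}
\]
is compact. So $L$ is stably compact. Give it the patch topology. The set $\wedge^{-1}(U)$ is open for every Scott-open $U$. For a compact saturated $Q$, the set $\wedge^{-1}(Q)=\ua\{(q,q):q\in Q\}$ is closed. Hence $L$ is a compact semilattice, and $D$ is a closed subsemilattice of it.
\end{proof}

\begin{lemma}\label{lem:adjoint}
Let $p:S\to T$ be a Scott-continuous map between compact semilattices which has a lower adjoint $e$. Then $p$ is a continuous semilattice homomorphism.
\end{lemma}

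\begin{proof}
As an upper adjoint, $p$ preserves meets. Preimages of open upper sets are Scott open, hence open. The lower adjoint $e$ preserves suprema, so it is Scott-continuous. For a closed upper set $Q\subseteq T$, the set $p^{-1}(Q)=\ua e(Q)$ is thus compact saturated in the Scott topology, hence closed.
\end{proof}

The following example is a variant of Lawson's construction \cite{Lawson}; see also \cite[Section VI-4]{Gierz}.

\begin{example}\label{ex:lawson}
For $n\ge1$, let $F_n$ be a set with $2^n-1$ elements. For $A\subseteq F_n$, put $c_n(A)=n^{-1}\log_2(1+|A|)$. Then $0\le c_n\le1$ and
\begin{equation}\label{eq:cost}
        c_n(A\cup B)\le\max\{c_n(A),c_n(B)\}+1/n.
\end{equation}
Let $S$ be the closed subspace of $[0,1]\times\prod_n\mathcal P(F_n)$ consisting of all $(t,(A_n))$ with $c_n(A_n)\le t$ for every $n$. Order $S$ by the reverse of the product order. It has the top element $\top=(0,(\emptyset))$ and the meets
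\[
        (t,(A_n))\wedge(u,(B_n))
        =\Bigl(\max\bigl\{t,u,\sup_nc_n(A_n\cup B_n)\bigr\},\,(A_n\cup B_n)\Bigr).
\]
By \eqref{eq:cost}, restricting the supremum to $n<N$ changes the first coordinate by at most $1/N$. That coordinate is therefore a uniform limit of continuous functions, and $S$ is a metrizable compact semilattice.

For $a\in F_n$, let $x_{n,a}\in S$ have $t=1/n$, $A_n=\{a\}$, and $A_k=\emptyset$ for $k\ne n$. A neighbourhood of $\top$ contains $\{x_{n,a}:a\in F_n\}$ for all large $n$. Every lower bound of this set has $t=1$. If $S$ were continuous, there would be some $y\ll\top$ in the Scott-open set $\{t<1\}$, and $\Ua y$ would be a neighbourhood of $\top$ with lower bound $y$. Hence $S$ is not a domain.
\end{example}

\section{Compact semilattices form a cartesian closed category}\label{sec:CS}

The proof has two steps. We first put a compact topology on the function space, for an arbitrary compact pospace as target. We then show that pointwise meets are continuous when the target is a compact semilattice.

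Let $X$ and $Y$ be compact pospaces. Let $C(X,Y)$ be the set of maps $X\to Y$ which are continuous for the upper topologies, ordered pointwise. For $A\subseteq X$ and $B\subseteq Y$, put
\[
        \langle A,B\rangle=\{f\in C(X,Y):f(A)\subseteq B\}.
\]
Throughout this section, $U$ and $V$ denote open upper sets, and $K$ and $Q$ denote closed upper sets. We give $C(X,Y)$ the topology generated by the sets $\langle K,U\rangle$ and by the complements of the sets $\langle V,Q\rangle$.

\begin{theorem}\label{thm:compact}
If $X$ is locally filtered, then $C(X,Y)$ is a compact pospace. Its upper topology is generated by the sets $\langle K,U\rangle$. It is metrizable if $X$ and $Y$ are.
\end{theorem}

\begin{proof}
Suppose that $f\not\le g$, say $f(x)\not\le g(x)$. Choose $U\subseteq Q$ with $f(x)\in U$ and $g(x)\notin Q$. Then choose $V$ and $K$ with $x\in V\subseteq K\subseteq f^{-1}(U)$. We obtain
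\begin{equation}\label{eq:sep}
        f\in\langle K,U\rangle\subseteq\langle V,Q\rangle,
        \qquad g\notin\langle V,Q\rangle.
\end{equation}
So an open upper set containing $f$ is disjoint from an open lower set containing $g$. Hence the order is closed and the topology is Hausdorff.

For compactness, let $\mathfrak U$ be an ultrafilter on $C(X,Y)$. For $x\in X$, put
\[
        \mathcal Q(x)=\{Q:\langle V,Q\rangle\in\mathfrak U\text{ for some }V\ni x\}.
\]
This family contains $Y$, does not contain $\emptyset$, and is closed under finite intersections. We claim that
\begin{equation}\label{eq:prime}
        Q\in\mathcal Q(x),\quad Q\subseteq Q_1\cup Q_2
        \quad\Longrightarrow\quad
        Q_1\in\mathcal Q(x)\ \text{ or }\ Q_2\in\mathcal Q(x).
\end{equation}
Take $V\ni x$ with $\langle V,Q\rangle\in\mathfrak U$, and take $V'\prec V$ containing $x$. Suppose that $f(x_1)\notin Q_1$ and $f(x_2)\notin Q_2$ for some $x_1,x_2\in V'$. A common lower bound $z\in V$ of $x_1$ and $x_2$ then satisfies $f(z)\notin Q_1\cup Q_2$, so $f\notin\langle V,Q\rangle$. Thus
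\[
        \langle V,Q\rangle\subseteq\langle V',Q_1\rangle\cup\langle V',Q_2\rangle,
\]
and \eqref{eq:prime} follows because $\mathfrak U$ is an ultrafilter.

The set $G(x)=\bigcap\mathcal Q(x)$ is nonempty and closed. We show that it is filtered. Let $y_1,y_2\in G(x)$ and $Q\in\mathcal Q(x)$. If $Q$ missed $\da y_1\cap\da y_2$, then by shrinking we could cover $Q$ by closed upper sets $Q_i\subseteq Y\setminus\da y_i$, $i=1,2$. This would contradict \eqref{eq:prime}. So $\da y_1\cap\da y_2$ meets every member of $\mathcal Q(x)$, and by compactness it meets $G(x)$. Let $g(x)$ be the least element of $G(x)$.

Suppose that $g(x)\in U$. Then $G(x)\subseteq U$, so by compactness there are $V$ and $Q$ with
\begin{equation}\label{eq:local}
        x\in V,\qquad Q\subseteq U,\qquad \langle V,Q\rangle\in\mathfrak U.
\end{equation}
For every $x'\in V$ we have $Q\in\mathcal Q(x')$, and hence $g(x')\in U$. This shows that $g\in C(X,Y)$.

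If $g\in\langle K,U\rangle$, cover $K$ by finitely many sets $V$ as in \eqref{eq:local}. The intersection of the corresponding sets $\langle V,Q\rangle$ is contained in $\langle K,U\rangle$, so $\langle K,U\rangle\in\mathfrak U$. If $g\notin\langle V,Q\rangle$, then $Q\notin\mathcal Q(x)$ for some $x\in V$, so $\langle V,Q\rangle\notin\mathfrak U$. Therefore $\mathfrak U$ converges to $g$, and $C(X,Y)$ is compact.

Let $f$ belong to an open upper set $\mathcal O$. For each $g\notin\mathcal O$, choose sets as in \eqref{eq:sep}. The complements of finitely many of the sets $\langle V,Q\rangle$ cover the complement of $\mathcal O$. The corresponding sets $\langle K,U\rangle$ contain $f$, and their intersection lies in $\mathcal O$. This describes the upper topology.

If $X$ and $Y$ are metrizable, the sets in \eqref{eq:sep} can be taken from fixed countable families. They generate a second countable Hausdorff topology, which equals the given one by compactness.
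\end{proof}

\begin{theorem}\label{thm:meet}
If $X\in\MS$ and $T$ is a compact semilattice, then $[X\to T]$ is a compact semilattice. It is metrizable if $X$ and $T$ are.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:LF} and~\ref{prop:CS}, we have $[X\to T]=C(X,T)$, and this set is closed under pointwise meets. By Theorem~\ref{thm:compact}, it remains to prove that the meet operation is continuous. We check the two kinds of subbasic open sets.

Suppose that $f\wedge g\in\langle K,U\rangle$. For $x\in K$, choose $U_x\ni f(x)$ and $U_x'\ni g(x)$ with $U_x\wedge U'_x\subseteq U$. Then choose
\[
        x\in V_x\subseteq K_x\subseteq f^{-1}(U_x)\cap g^{-1}(U'_x).
\]
Let $F\subseteq K$ be a finite set such that the $V_x$ with $x\in F$ cover $K$. The sets $\bigcap_{x\in F}\langle K_x,U_x\rangle$ and $\bigcap_{x\in F}\langle K_x,U'_x\rangle$ are neighbourhoods of $f$ and $g$. The meet operation maps their product into $\langle K,U\rangle$.

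Suppose next that $f\wedge g\notin\langle V,Q\rangle$, and choose $x\in V$ with $f(x)\wedge g(x)\notin Q$. The set $\wedge^{-1}(T\setminus Q)$ is an open lower set. Hence there are closed upper sets $Q_1\not\ni f(x)$ and $Q_2\not\ni g(x)$ such that
\[
        (T\setminus Q_1)\wedge(T\setminus Q_2)\subseteq T\setminus Q.
\]
Take $V'\prec V$ containing $x$. The complements of $\langle V',Q_1\rangle$ and $\langle V',Q_2\rangle$ are neighbourhoods of $f$ and $g$. Let $f'$ and $g'$ belong to them, say $f'(x_1)\notin Q_1$ and $g'(x_2)\notin Q_2$ with $x_1,x_2\in V'$. For a common lower bound $z\in V$ of $x_1$ and $x_2$, we get $f'(z)\wedge g'(z)\notin Q$. So $f'\wedge g'\notin\langle V,Q\rangle$.
\end{proof}

Let $\CS$ be the category of compact semilattices and Scott-continuous maps. Let $\omega\CS$ be the full subcategory of metrizable ones. Neither the existence of a basis nor any form of continuity is assumed in the maximality part of the next theorem.

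\begin{theorem}\label{thm:largest}
The category $\CS$ is the largest cartesian closed category of core-compact bounded complete dcpos. The category $\omega\CS$ is the largest cartesian closed category of second countable bounded complete dcpos.
\end{theorem}

\begin{proof}
Both categories are closed under finite products. They are closed under function spaces by Theorem~\ref{thm:meet}, since $\CS\subseteq\MS$. In a cartesian closed category of core-compact bounded complete dcpos, every object is meet-continuous by Proposition~\ref{prop:JJL}(1). It is then a compact semilattice by Proposition~\ref{prop:CS}.

For the second statement it suffices, by Proposition~\ref{prop:pospace}(3), to prove the following: if $D$ is pointed and both $D$ and $[D\to D]$ are second countable, then $D$ is core-compact. We may assume that $D$ has at least two points. Then the two-element chain is a retract of $D$. So the lattice $\sigma(D)$ of Scott-open sets is a retract of $[D\to D]$, and it is second countable.

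Let $x\in U\in\sigma(D)$. Choose a decreasing base $(V_n)$ of open neighbourhoods of $x$ inside $U$, and a base $(\mathcal U_n)$ of Scott-open neighbourhoods of $U$ in $\sigma(D)$. Suppose that for every $n$ there are $W_n\in\mathcal U_n$ and $x_n\in V_n\setminus W_n$. The set $K=\{x\}\cup\{x_n:n\in\N\}$ is compact and lies in $U$. Hence $\{W\in\sigma(D):K\subseteq W\}$ contains some $\mathcal U_n$. This gives $x_n\in W_n$, a contradiction. So for some $n$, every member of $\mathcal U_n$ contains $V_n$. Then $V_n\ll U$, and $D$ is core-compact.
\end{proof}

\begin{corollary}\label{cor:reflexive}
There is a second countable stably compact complete lattice $D$ which is not a domain and satisfies $D\cong[D\to D]$.
\end{corollary}

\begin{proof}
Let $D_0$ be the lattice of Example~\ref{ex:lawson}, and put $D_{n+1}=[D_n\to D_n]$. Scott's construction \cite[Chapter 5]{AJ} gives projections $D_{n+1}\to D_n$ whose limit $D$ satisfies $D\cong[D\to D]$ and has $D_0$ as a retract. By Lemma~\ref{lem:adjoint}, $D$ is a closed subsemilattice of $\prod_nD_n$. So $D\in\omega\CS$. The projections preserve top elements, so $D$ is a complete lattice. It is not a domain, because retracts of domains are domains.
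\end{proof}

\section{$L$-domains are not maximal among locally compact dcpos}\label{sec:LS}

The principal ideals of an $L$-domain are continuous lattices, and Jung \cite{Jung89} studied $L$-domains through these ideals. We follow the same plan with compact semilattices.

\begin{definition}
$\LS$ is the category of pointed dcpos in which every principal ideal is a compact semilattice.
\end{definition}

The continuous objects of $\LS$ are exactly the $L$-domains. Also $\CS\subseteq\LS$, because a principal ideal of a compact semilattice is a closed subsemilattice.

Let $D\in\LS$ and $u,v\le c$ in $D$. The meet of $u$ and $v$ in $\da c$ is their meet in $D$. Their join in $\da c$ is denoted by $u\vee_cv$, and it satisfies
\begin{equation}\label{eq:localjoin}
        u\vee_cv=u\vee_{c'}v\qquad\text{whenever }u,v\le c\le c'.
\end{equation}

\begin{lemma}\label{lem:up}
Let $D\in\LS$, and let $V$ be Scott open in a principal ideal $\da y$. Then $\ua V$ is Scott open in $D$.
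\end{lemma}

\begin{proof}
Let $A$ be directed with $\sup A\ge v\in V$. Meet-continuity of $\da\sup A$ gives $v=\sup_{a\in A}(v\wedge a)$. This is a directed supremum in $\da y$. So $v\wedge a\in V$ for some $a\in A$, and $a\in\ua V$.
\end{proof}

\begin{proposition}\label{prop:LS}
The objects of $\LS$ are exactly the meet-continuous $L$-dcpos in $\LCSob$.
\end{proposition}

\begin{proof}
A principal ideal of a meet-continuous locally compact $L$-dcpo is a closed subspace. It is therefore a meet-continuous locally compact complete lattice, and Proposition~\ref{prop:CS} applies to it.

Conversely, let $D\in\LS$. It is an $L$-dcpo, and it is meet-continuous because its principal ideals are. Let $y$ lie in a Scott-open set $U$. In $\da y$, choose an open upper set $V$ and a closed upper set $K$ with $y\in V\subseteq K\subseteq U$. By Lemma~\ref{lem:up}, $\ua K$ is a compact neighbourhood of $y$ inside $U$. So $D$ is locally compact.

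For sobriety, let $A$ be an irreducible Scott-closed set. We must show that $A$ is directed. We first prove that
\begin{equation}\label{eq:unique}
        u\vee_cv=u\vee_{c'}v\qquad\text{whenever }c,c'\in A\text{ are upper bounds of }u\text{ and }v.
\end{equation}
Consider
\[
        Z=\{(u',v')\in\da u\times\da v:u'\vee_cv'=u'\vee_{c'}v'\}.
\]
This set is closed under directed suprema, and it is a lower set by \eqref{eq:localjoin}. By Proposition~\ref{prop:product}, it suffices to show that $Z$ meets $U\times V$, where $U$ and $V$ are arbitrary Scott-open neighbourhoods of $u$ in $\da u$ and of $v$ in $\da v$.

Choose $U'\prec U$ containing $u$ and $V'\prec V$ containing $v$. The set
\[
        O=\{z\in\da c:z\wedge u\in U',\ z\wedge v\in V'\}
\]
is Scott open in $\da c$ and contains $c$. Define $O'\subseteq\da c'$ in the same way. The sets $\ua O$ and $\ua O'$ are Scott open and meet $A$, so they meet each other. Thus there are $z\in O$ and $z'\in O'$ with a common upper bound $e$. Let $u'\in U$ be a common lower bound of $z\wedge u$ and $z'\wedge u$. Let $v'\in V$ be a common lower bound of $z\wedge v$ and $z'\wedge v$. By \eqref{eq:localjoin},
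\[
        u'\vee_cv'=u'\vee_zv'=u'\vee_ev'=u'\vee_{z'}v'=u'\vee_{c'}v'.
\]
So $(u',v')\in Z$, and \eqref{eq:unique} is proved.

Now let $a,b\in A$. Let $B$ be the lower set of those $(u,v)\in\da a\times\da b$ for which $u$ and $v$ have an upper bound $c\in A$. By \eqref{eq:unique}, the rule $j(u,v)=u\vee_cv$ defines a monotone map $j:B\to A$. If $B_0\subseteq B$ is directed, then $\sup j(B_0)$ lies in $A$ and bounds both coordinates of $\sup B_0$. Hence $B$ is Scott closed.

Let $U$ and $V$ be Scott-open neighbourhoods of $a$ in $\da a$ and of $b$ in $\da b$. By Lemma~\ref{lem:up} and irreducibility, $\ua U\cap\ua V\cap A\ne\emptyset$. So $B$ meets $U\times V$. It follows that $(a,b)\in B$, and $A$ is directed.
\end{proof}

\begin{theorem}\label{thm:LS}
The category $\LS$ is cartesian closed.
\end{theorem}

\begin{proof}
Closure under finite products follows from $\da(x,y)=\da x\times\da y$. Let $D,E\in\LS$ and $f\in[D\to E]$. We must show that $\da f$ is a compact semilattice. For $x\in D$, put
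\[
        S_x=\{g\in[\da x\to\da f(x)]:g\le f|_{\da x}\}.
\]
This is a principal ideal of $[\da x\to\da f(x)]$, so it is a compact semilattice by Theorem~\ref{thm:meet}.

For $x\le x'$, restriction defines a Scott-continuous map $p:S_{x'}\to S_x$. For $g\in S_x$, define
\[
        e(g)(y)=g(x\wedge y)\qquad(y\le x').
\]
The map $e(g)$ is Scott-continuous because $\da x'$ is meet-continuous. It belongs to $S_{x'}$ because $g(x\wedge y)\le f(x\wedge y)\le f(y)$. Moreover $p\circ e=\id$ and $e\circ p\le\id$. So $e$ is a lower adjoint of $p$, and $p$ is a continuous homomorphism by Lemma~\ref{lem:adjoint}.

The families $(g_x)_{x\in D}$ compatible with all restriction maps therefore form a nonempty closed subsemilattice of $\prod_{x\in D}S_x$. A map on $D$ is Scott-continuous exactly when its restrictions to all principal ideals are. Hence this subsemilattice is order-isomorphic to $\da f$.
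\end{proof}

\begin{theorem}\label{thm:maximal}
Every cartesian closed full subcategory of $\LCSob$ is contained in $\LS$ or in $\MS$. The category $\LS$ is a maximal cartesian closed full subcategory of $\LCSob$, and it is the only maximal one with an object that is not stably compact.
\end{theorem}

\begin{proof}
Let $\mathbf C$ be a cartesian closed full subcategory of $\LCSob$. By Proposition~\ref{prop:JJL}, its objects are meet-continuous, and they are all stably compact or all $L$-dcpos. In the first case $\mathbf C\subseteq\MS$. In the second case $\mathbf C\subseteq\LS$ by Proposition~\ref{prop:LS}.

By Proposition~\ref{prop:LS} and Theorem~\ref{thm:LS}, $\LS$ is itself such a subcategory. It contains the $L$-domain consisting of a least element, two atoms $a$ and $b$, and an infinite antichain above both atoms. This domain is not stably compact, since $\ua a\cap\ua b$ is not compact. Both remaining assertions follow.
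\end{proof}

\section{RB-domains and the stably compact case}\label{sec:RB}

We turn to the other half of the dichotomy. Let $\EI$ be the category of all $Y\in\MS$ such that $[X\to Y]\in\MS$ for every $X\in\MS$.

Function spaces into RB-domains have been studied by Xi and Liang \cite{XL} and by Luan and Li \cite{LL}. The finite-image approximation in the next proof is of the kind used for their continuity. Theorem~\ref{thm:compact} adds stable compactness when the source need not be a domain.

\begin{theorem}\label{thm:E}
The category $\EI$ is cartesian closed. It contains all compact semilattices and all RB-domains.
\end{theorem}

\begin{proof}
The category $\MS$ is closed under finite products, and
\[
        [X\to Y\times Y']\cong[X\to Y]\times[X\to Y'],
        \qquad
        [X\to[Y'\to Y]]\cong[X\times Y'\to Y].
\]
So $\EI$ is cartesian closed. It contains $\CS$ by Theorem~\ref{thm:meet}.

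Let $Y$ be an RB-domain and $X\in\MS$. By Theorem~\ref{thm:compact}, $[X\to Y]=C(X,Y)$ is a compact pospace. By Proposition~\ref{prop:LF}, it suffices to prove that it is locally filtered. Let $f$ belong to an open upper set $\mathcal O$. We find $h\in\mathcal O$ which is a lower bound of an open upper neighbourhood of $f$.

Choose a deflation $d$ on $Y$ with $d\circ f\in\mathcal O$. Then choose finitely many subbasic sets with
\[
        d\circ f\in\bigcap_k\langle A_k,W_k\rangle\subseteq\mathcal O,
\]
where the $A_k$ are closed upper sets and the $W_k$ are open upper sets. List the image of $d$ as $e_1=\bot,e_2,\dots,e_r$, with smaller elements first, and put
\[
        U_j=\{x\in X:e_j\le d(f(x))\}.
\]
These sets are Scott open, and $f(U_j)\subseteq\Ua e_j$. Each $A_k$ is covered by the $U_j$ with $e_j\in W_k$. By shrinking, there are closed upper sets $L_j\subseteq U_j$, with $L_1=X$, such that each $A_k$ is covered by the $L_j$ with $e_j\in W_k$.

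For $j=1,\dots,r$ in turn, choose an open upper set $V_j$ and a closed upper set $K_j$ with
\[
        L_j\subseteq V_j\subseteq K_j\subseteq U_j.
\]
If $i<j$ and $e_i,e_j$ are incomparable, then $K_i\cap K_j$ is covered by the $U_l$ with $e_l>e_i,e_j$. All these indices $l$ exceed $j$. Before the next step, we enlarge the corresponding closed upper sets $L_l$ inside $U_l$ so that they cover $K_i\cap K_j$.

By construction, $\{e_j:x\in V_j\}$ is a finite directed set for every $x\in X$. Let $h(x)$ be its greatest element. The preimage under $h$ of an upper set is a union of sets $V_j$, so $h$ is Scott-continuous. Also $h(A_k)\subseteq W_k$ for all $k$, so $h\in\mathcal O$. Finally, $\bigcap_j\langle K_j,\Ua e_j\rangle$ is an open upper set containing $f$, and all its members lie above $h$.
\end{proof}

We now show that, among countably based FS-domains, the RB condition is also necessary. Function spaces \emph{out of} FS-domains are already known to distinguish FS from RB \cite{LL,HLZZ}. Here the FS-domain is the target.

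\begin{lemma}\label{lem:criterion}
An FS-domain $Y$ is an RB-domain if every Scott-open neighbourhood of $\id_Y$ in $[Y\to Y]$ contains a deflation.
\end{lemma}

\begin{proof}
For each deflation $d$, the map $d\circ d$ is a deflation way below $\id_Y$. If $h\ll\id_Y$, then $\{g:h\ll g\circ g\}$ is a Scott-open neighbourhood of $\id_Y$, so it contains a deflation. Thus the maps $d\circ d$ are cofinal among the maps way below $\id_Y$. Since $[Y\to Y]$ is a domain, they form a directed family with supremum $\id_Y$.
\end{proof}

\begin{theorem}\label{thm:RB}
For a countably based FS-domain $Y$, the following are equivalent.
\begin{enumerate}
\item $Y$ is an RB-domain.
\item $Y\in\EI$.
\item $[X\to Y]$ is meet-continuous for every pointed, countably based, stably compact domain $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:E} shows that (1) implies (2), and (2) implies (3) by definition. Assume (3), and let $\mathcal V$ be a Scott-open neighbourhood of $\id_Y$. By Lemma~\ref{lem:criterion}, it suffices to find a deflation in $\mathcal V$. Choose a map $\delta$, finitely separated by a set $M$, with $\delta^3\in\mathcal V$.

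Suppose first that $Y$ has a top element $\top$. Let $O_1,O_2,\dots$ be a base of its Scott topology. For $n\ge1$ and $y\in Y$, put
\[
        \mathcal B_n=\{O_1,\dots,O_n\}\cup\{\Ua m:m\in M\},
        \qquad
        q_n(y)=\{O\in\mathcal B_n:y\in O\}.
\]
Order the finite set $P_n=q_n(Y)$ by inclusion. The map $q_n:Y\to P_n$ is Scott-continuous. Let $X$ be the disjoint union of the posets $Y,P_1,P_2,\dots$, with the additional relations
\[
        y\le p\quad\Longleftrightarrow\quad q_n(y)\subseteq p
        \qquad(y\in Y,\ p\in P_n).
\]
A directed subset of $X$ either has a greatest element or lies in $Y$. In the latter case its supremum in $Y$ is also its supremum in $X$. It follows that $X$ is a pointed countably based domain. The elements of each $P_n$ are compact, and the way-below relation of $X$ restricts to that of $Y$.

We check that the Lawson topology of $X$ is compact. It is metrizable, so it suffices to consider sequences. Sequences in $Y$ or in a single $P_n$ have convergent subsequences. It remains to treat a sequence $p_k=q_{n_k}(y_k)\in P_{n_k}$ with $n_k\to\infty$, where we may assume that $y_k\to y$ in the Lawson topology of $Y$. If $y'\ll y$, then $y'\le y_k\le p_k$ for large $k$. If $z\in P_n$, then $z\not\le p_k$ for large $k$. If $z\in Y$ and $z\not\le y$, choose $z'\ll z$ with $z'\not\le y$, and a basic open set $O_i$ with $z\in O_i\subseteq\Ua z'$. For large $k$ we have $O_i\in\mathcal B_{n_k}$ and $y_k\notin O_i$, so $z\not\le p_k$. Therefore $p_k\to y$. So $X$ is stably compact, and $[X\to Y]$ is meet-continuous by (3).

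Define $f\in[X\to Y]$ to be $\delta^3$ on $Y$ and $\top$ on every $P_n$. For $m\in M$, let
\[
        B_{m,n}=\{p\in P_n:p\subseteq q_n(y)\text{ for some }y\text{ with }\delta(y)\le m\}.
\]
Let $g_{m,N}$ take the value $m$ on $\bigcup_{n\ge N}B_{m,n}$ and agree with $f$ elsewhere. Each $B_{m,n}$ is a lower set of $P_n$. To see that $g_{m,N}$ is monotone, it remains to show that $\delta^3(y')\le m$ whenever $y'\in Y$ and $y'\le p\in B_{m,n}$. In that situation $q_n(y')\subseteq q_n(y)$ for some $y$ with $\delta(y)\le m$. Choose $m'\in M$ with
\[
        \delta^2(y')\le m'\le\delta(y')\ll y'.
\]
Then $\Ua m'\in q_n(y')$, so $m'\ll y$. Hence $\delta^3(y')\le\delta(m')\le\delta(y)\le m$. The maps $g_{m,N}$ are thus Scott-continuous. For fixed $m$, they increase with $N$ and have supremum $f$.

The set $\{h\in[X\to Y]:h|_Y\in\mathcal V\}$ is a Scott-open neighbourhood of $f$. Applying meet-continuity once for each $m\in M$, we obtain $h\in[X\to Y]$ and $N$ such that
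\[
        h|_Y\in\mathcal V,\qquad h\le g_{m,N}\quad(m\in M).
\]
Put $d(y)=h(q_N(y))$, where $q_N(y)$ is regarded as a point of $P_N$. The map $d$ is Scott-continuous and has finite image. Since $y\le q_N(y)$ in $X$, we have $d\ge h|_Y$, so $d\in\mathcal V$. Given $y$, choose $m\in M$ with $\delta(y)\le m\le y$. Then $q_N(y)\in B_{m,N}$, and $d(y)\le m\le y$. So $d$ is a deflation.

Now let $Y$ be arbitrary, and write $M=\{m_1,\dots,m_k\}$. Each $\da m_j$ is a countably based FS-domain with a top element. It satisfies (3), because $[X\to\da m_j]$ is Scott closed in $[X\to Y]$. By the case already proved, it is an RB-domain.

A deflation $d$ on $\da m_j$ extends to a Scott-continuous map $\bar d\le\id_Y$ which is the identity outside $\da m_j$. Along a directed family of deflations with supremum the identity, these extensions have supremum $\id_Y$. Since $\delta\in\mathcal V$, we can successively choose deflations $d_j$ on $\da m_j$ such that
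\[
        \bar d_k\circ\dots\circ\bar d_1\circ\delta\in\mathcal V.
\]
This map lies below $\id_Y$. If $\delta(y)\le m_j$, then the argument of $\bar d_j$ in this composite lies in $\da m_j$, so it is sent into the finite image of $d_j$. Hence the composite is a deflation.
\end{proof}

Lawson's closed-disk domain is a countably based FS-domain, and it is not an RB-domain \cite{CKL}. So $\Disc\notin\EI$, and $[X\to\Disc]$ fails to be meet-continuous for some stably compact domain $X$. This leaves open whether some other cartesian closed subcategory of $\LCSob$ contains all FS-domains together with a non-continuous dcpo.

Example~\ref{ex:lawson} and Theorems~\ref{thm:largest}, \ref{thm:maximal} and~\ref{thm:E} together give the main result.

\begin{theorem}
Both halves of the dichotomy of Jia, Jung and Li contain cartesian closed categories with non-continuous objects. Among the $L$-dcpos in $\LCSob$ there is a largest cartesian closed category, namely $\LS$; it is maximal in $\LCSob$ and properly contains the $L$-domains. Among the stably compact dcpos, the cartesian closed category $\EI$ contains all RB-domains and all compact semilattices.
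\end{theorem}

\end{document}
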